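\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\then}{\mathbin{;}}
\newcommand{\X}[4]{\chi\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sX}[4]{\chi\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Folding the interchanger:\\
A short proof that Gray categories are intercategories}
\author{Claude}
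\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grandis and Par\'e characterized the categories enriched in Gray's lax tensor
product as special intercategories, in three ways. We give a short,
self-contained proof of their theorem. It rests on one identity, which pulls a
corner cell out of an interchanger. This shows that the classical folding of
squares to globular cells preserves all the structure, the interchanger
included. The colax and symmetric cases are proved together, and the lax case
follows by a quarter turn.
\end{abstract}

\tableofcontents

\section*{Introduction}

In this paper we give a simpler proof of the theorem of Grandis and Par\'e
\cite[Section 5.4]{GP17} which identifies true Gray categories with certain
intercategories. An intercategory \cite{GP15} is a kind of triple category in
which one interchange law is replaced by a comparison $\chi$, not necessarily
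invertible. A true Gray category is a category enriched in $2$-categories with
the lax tensor product of \cite{Gray}. Its $1$-cells can be laid out
horizontally, vertically, or in both directions, and the theorem says exactly
which intercategories arise in each case.

The substantial case is the third, where an intercategory with suitable
companions has to be rebuilt from its globular cells. For strict double
categories this is a theorem of Spencer \cite{Sp}, based on the connections of
Brown and Spencer \cite{BS} and proved in full by Brown and Mosa \cite{BM}.
Fiore \cite{Fi} treats double categories whose two kinds of arrows may differ.
Those arguments use the interchange law, which is not available here. The proof
in \cite{GP17}, the only one we know, defines a map from quintets to the given
intercategory. That it preserves horizontal composites is shown by about ten
rearrangements of pasting schemes with up to sixteen cells. The intercategory
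axioms for quintets, the preservation of vertical composites and one of the
inverse laws are left to the reader, and the preservation of $\chi$ is not
discussed.

We work instead with the inverse map, the folding, and we compute with $\chi$
before composing any cells horizontally. Two applications of the associativity
axioms show that the lower left cell of an array can be pulled out of its
interchanger, and likewise the upper right one (Lemma~\ref{corner}). It follows
at once that each companion cell, placed in the appropriate corner, interchanges
strictly with everything. Preservation of horizontal composites then takes one
line, and a second use of the same lemma gives preservation of $\chi$. No
coherence or pasting theorem is used, and no result of \cite{GP17}.

The three representations, the conditions characterizing them, and the plan of
recovering an intercategory from its vertical part all come from \cite{GP17}.
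The folding is the classical one of \cite{BM,Fi}, and is the map $G$ of
\cite{GP17}. Allowing fewer horizontal than vertical arrows, which lets us treat
two cases together, follows the strict theory of \cite{Fi}. The quarter turn
which gives the remaining case develops the remark on orientations that closes
\cite[Section 5]{GP17}. What we add is Lemma~\ref{corner} and the proof built
on it.

\section{Preliminaries}\label{prelim}

All composites are written in diagrammatic order. We call an intercategory
\emph{plain} if

\smallskip
\noindent (a) its transversal arrows, horizontal cells and vertical cells are
all transversal identities;

\noindent (b) its compositions are strictly associative and unitary;

\noindent (c) its three degenerate interchangers are identities.
\smallskip

These are the only intercategories we need, and for them the definition in
\cite{GP15} reads as follows. There are two categories with the same objects,
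whose arrows are called \emph{horizontal} and \emph{vertical}. For each square
boundary, with top $f$, left side $u$, right side $v$ and bottom $g$, there is a
category $\sB(f,u,v,g)$. Its objects are the (basic) \emph{cells} and its
morphisms are the \emph{cubes}, whose composition we denote by a semicolon.
Horizontal composition $\alpha|\beta$ and vertical composition $\alpha/\gamma$
are functors of two variables, strictly associative, with strict units $\id_u$
and $\Id_f$ respectively. The units satisfy
\begin{equation}\label{units}
\id_u/\id_{u'}=\id_{uu'},\qquad \Id_f|\Id_{f'}=\Id_{ff'},\qquad \id_1=\Id_1,
\end{equation}
and we write $\iota$ for this last cell. For every array
\begin{equation}\label{array}
\vcenter{\xymatrix@=30pt{
\cdot\ar[r]^{f}\ar[d]_{u}\ar@{}[dr]|{\textstyle\alpha} &
\cdot\ar[r]^{f'}\ar[d]|{v}\ar@{}[dr]|{\textstyle\beta} &
\cdot\ar[d]^{w}\\
\cdot\ar[r]|{g}\ar[d]_{u'}\ar@{}[dr]|{\textstyle\gamma} &
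\cdot\ar[r]|{g'}\ar[d]|{v'}\ar@{}[dr]|{\textstyle\delta} &
\cdot\ar[d]^{w'}\\
\cdot\ar[r]_{h} & \cdot\ar[r]_{h'} & \cdot}}
\end{equation}
there is a cube, natural in the four cells,
\[
\X{\alpha}{\beta}{\gamma}{\delta}:\
(\alpha|\beta)/(\gamma|\delta)\longrightarrow(\alpha/\gamma)|(\beta/\delta).
\]
It is subject to three axioms. Here and below, a cell in a composite of cubes
stands for its identity cube, and $\chi=1$ means that $\chi$ is an identity.
\begin{gather}
\chi=1\ \text{ if a row consists of $\Id$'s or a column consists of $\id$'s,}
\tag{U}\\[4pt]
\X{\alpha|\beta}{\gamma}{\alpha'|\beta'}{\gamma'}\then
\left(\X{\alpha}{\beta}{\alpha'}{\beta'}\Big|(\gamma/\gamma')\right)
=\X{\alpha}{\beta|\gamma}{\alpha'}{\beta'|\gamma'}\then
\left((\alpha/\alpha')\Big|\X{\beta}{\gamma}{\beta'}{\gamma'}\right),
\tag{A1}\\[4pt]
\left(\X{\alpha}{\alpha'}{\beta}{\beta'}\Big/(\gamma|\gamma')\right)\then
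\X{\alpha/\beta}{\alpha'/\beta'}{\gamma}{\gamma'}
=\left((\alpha|\alpha')\Big/\X{\beta}{\beta'}{\gamma}{\gamma'}\right)\then
\X{\alpha}{\alpha'}{\beta/\gamma}{\beta'/\gamma'}.
\tag{A2}
\end{gather}
Under (a)--(c), the other coherence conditions of \cite{GP15} involve only
identities.

\begin{definition}
A cell $\theta$ is \emph{NW-neutral} if $\sX{\theta}{*}{*}{*}=1$, and
\emph{SE-neutral} if $\sX{*}{*}{*}{\theta}=1$, for all compatible choices of the
cells $*$. It is \emph{neutral} if it is both. The \emph{Gray condition} of
\cite{GP17} says that every $\id_u$ and every $\Id_f$ is neutral.
\end{definition}

With such a $\theta$ in its corner, an array satisfies the interchange law
strictly. By naturality of $\chi$, this remains true when the other three
entries are cubes. \emph{Thus the equations between composites of cells that we
deduce from neutrality also hold with cubes as the variables.}

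\begin{lemma}\label{rules}
If $\theta$ is NW-neutral, then
\begin{equation}\tag{NW}
\X{\theta|\alpha}{\beta}{\xi|\gamma}{\delta}
=(\theta/\xi)\Big|\X{\alpha}{\beta}{\gamma}{\delta},\qquad
\X{\theta/\alpha}{\xi/\beta}{\gamma}{\delta}
=(\theta|\xi)\Big/\X{\alpha}{\beta}{\gamma}{\delta}.
\end{equation}
If $\theta$ is SE-neutral, then
\begin{equation}\tag{SE}
\X{\alpha}{\beta|\xi}{\gamma}{\delta|\theta}
=\X{\alpha}{\beta}{\gamma}{\delta}\Big|(\xi/\theta),\qquad
\X{\alpha}{\beta}{\gamma/\xi}{\delta/\theta}
=\X{\alpha}{\beta}{\gamma}{\delta}\Big/(\xi|\theta).
\end{equation}
If $\sX{\alpha}{\beta}{\xi}{\zeta}=1$ and $\sX{\xi}{\zeta}{\gamma}{\delta}=1$,
then the row $(\xi,\zeta)$ slides:
\begin{equation}\tag{S}
\X{\alpha/\xi}{\beta/\zeta}{\gamma}{\delta}
=\X{\alpha}{\beta}{\xi/\gamma}{\zeta/\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Each equation is an instance of (A1) or (A2) in which two of the four
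interchangers are identities by hypothesis.
\end{proof}

\section{True Gray categories}\label{gray}

\subsection{The axioms}

We use the elementary form of the definition; see \cite[I.4]{Gray}, or
\cite[Section 2.2]{FM}, where the name is \emph{lax Gray category}. The
orientation is that of \cite{GP17}.

A true Gray category $\cA$ has a category of objects and $1$-cells. The
$1$-cells $A\to B$ are the objects of a $2$-category $\cA(A,B)$, whose arrows
and $2$-cells are called $2$-cells and $3$-cells. Composition along a $1$-cell
is denoted by a dot, and along a $2$-cell by a semicolon. The $1$-cells act on
both sides by \emph{whiskering} $2$-functors $\phi\mapsto r\phi$ and
$\phi\mapsto\phi r$. These actions are associative and unitary and commute with
each other. For $\phi:p\Rightarrow p'$ in $\cA(A,B)$ and $\psi:q\Rightarrow q'$
in $\cA(B,C)$ there is a $3$-cell
\[
x(\phi,\psi):\ p\psi\cdot\phi q'\longrightarrow\phi q\cdot p'\psi ,
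\]
such that

\smallskip
\noindent (G1) $x(\phi,\psi)$ is natural in $\phi$ and $\psi$ with respect to
$3$-cells;

\noindent (G2) $x(\phi,\psi)=1$ if $\phi$ or $\psi$ is an identity;

\noindent (G3) $x(\phi\cdot\phi',\psi)
=(x(\phi,\psi)\cdot\phi'q')\then(\phi q\cdot x(\phi',\psi))$, and

\noindent\phantom{(G3)} $x(\phi,\psi\cdot\psi')
=(p\psi\cdot x(\phi,\psi'))\then(x(\phi,\psi)\cdot p'\psi')$;

\noindent (G4) $x(r\phi,\psi)=r\,x(\phi,\psi)$, \
$x(\phi r,\psi)=x(\phi,r\psi)$, \ $x(\phi,\psi r)=x(\phi,\psi)\,r$.
\smallskip

\noindent Conditions (G1)--(G3) make composition a quasi-functor of two
variables, that is, a $2$-functor on the Gray tensor product. The action laws
and (G4) make it associative and unitary.

\subsection{Quintets in a true Gray category}

Let $\bH$ be a subcategory of the category of $1$-cells of $\cA$, containing all
the objects. We define $\sQ(\cA,\bH)$ as follows.

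\smallskip
\noindent (i) The objects are those of $\cA$.

\noindent (ii) The vertical arrows are the $1$-cells, and the horizontal arrows
are those in $\bH$.

\noindent (iii) The cells with boundary $(f,u,v,g)$ are the $2$-cells
$ug\Rightarrow fv$, and the cubes are the $3$-cells between them.

\noindent (iv) The units $\id_u$ and $\Id_f$ are identity $2$-cells.

\noindent (v) With boundaries as in \eqref{array}, the composites of cells or
cubes, and the interchanger, are
\begin{equation}\label{quintets}
\alpha|\beta=\alpha g'\cdot f\beta,\qquad
\alpha/\gamma=u\gamma\cdot\alpha v',\qquad
\X{\alpha}{\beta}{\gamma}{\delta}=u\gamma h'\cdot x(\alpha,\delta)\cdot f\beta w'.
\end{equation}

When $\bH$ consists of the identities, this is the \emph{colax} representation
$\sA_c$ of \cite{GP17}. When $\bH$ consists of all $1$-cells, it is the
\emph{symmetric} representation $\sA_s$.

\begin{proposition}\label{Q}
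$\sQ(\cA,\bH)$ is a plain intercategory in which every cell given by an identity
$2$-cell is neutral. In particular it satisfies the Gray condition.
\end{proposition}

\begin{proof}
Since whiskering is an action by $2$-functors, the two composites are
functorial, associative and unitary, and \eqref{units} holds. Expanding gives
\begin{align*}
(\alpha|\beta)/(\gamma|\delta)
&=u\gamma h'\cdot(ug\delta\cdot\alpha g'w')\cdot f\beta w',\\
(\alpha/\gamma)|(\beta/\delta)
&=u\gamma h'\cdot(\alpha v'h'\cdot fv\delta)\cdot f\beta w',
\end{align*}
so $\chi$ has the right domain and codomain. It is natural by (G1). The claim
about neutrality is (G2), and it implies (U).

For (A1) and (A2), write a composite $2$-cell as the word which lists the cells
of the array in the order they are applied, starting from the path along the
left side and the bottom. Each cell is whiskered by the rest of the current
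path, so the word determines the whiskers. If $\phi$ lies above and to the left
of $\psi$, then $x$ gives a \emph{swap}
$\cdots\psi\phi\cdots\to\cdots\phi\psi\cdots$. By (G4) it does not depend on how
the whiskers are distributed. By (G3), the two sides of (A1) are the two paths
of swaps in
\[
\xymatrix@C=18pt@R=18pt{
\alpha'\beta'\gamma'\alpha\beta\gamma\ar[r] &
\alpha'\beta'\alpha\gamma'\beta\gamma\ar[r]\ar[d] &
\alpha'\beta'\alpha\beta\gamma'\gamma\ar[d]\\
& \alpha'\alpha\beta'\gamma'\beta\gamma\ar[r] &
\alpha'\alpha\beta'\beta\gamma'\gamma}
\]
and the two sides of (A2) are those in
\[
\xymatrix@C=18pt@R=18pt{
\gamma\gamma'\beta\beta'\alpha\alpha'\ar[r]\ar[d] &
\gamma\gamma'\beta\alpha\beta'\alpha'\ar[d] & \\
\gamma\beta\gamma'\beta'\alpha\alpha'\ar[r] &
\gamma\beta\gamma'\alpha\beta'\alpha'\ar[r] &
\gamma\beta\alpha\gamma'\beta'\alpha'.}
\]
Each square performs two swaps on disjoint parts of a word, in either order. It
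commutes because the dot is a functor of two variables in the hom $2$-category.
\end{proof}

\subsection{The vertical Gray category of an intercategory}

Let $\sB$ be a plain intercategory in which every $\id_u$ is neutral. We define
$\cV\sB$ as follows.

\smallskip
\noindent (i) The objects and $1$-cells are the objects and vertical arrows of
$\sB$.

\noindent (ii) The $2$-cells $p\Rightarrow p'$ and the $3$-cells between them
form the category $\sB(1,p,p',1)$.

\noindent (iii) The operations are
\[
\phi\cdot\phi'=\phi|\phi',\qquad r\phi=\id_r/\phi,\qquad \phi r=\phi/\id_r,\qquad
x(\phi,\psi)=\X{\phi}{\id_{p'}}{\id_q}{\psi}.
\]

\begin{proposition}\label{V}
$\cV\sB$ is a true Gray category, and $\cV\sQ(\cA,\bH)=\cA$.
\end{proposition}

\begin{proof}
The homs are $2$-categories since $|$ is functorial, associative and unitary.
Whiskering preserves $|$ because the $\id$'s are neutral. It preserves
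identities and satisfies the action laws by \eqref{units} and the associativity
of $/$. The codomain of $x(\phi,\psi)$ is $\phi q\cdot p'\psi$, and its domain is
\[
\phi/\psi=(\id_p|\phi)/(\psi|\id_{q'})=p\psi\cdot\phi q'.
\]
This equation holds for cubes too, so (G1) is the naturality of $\chi$. Axiom
(G2) is the neutrality of the $\id$'s. The three equations of (G4) are (NW), (S)
and (SE) for the row $(\id_r,\id_r)$. Finally, (A1) for the arrays
$\left(\begin{smallmatrix}\phi&\phi'&\id\\ \id&\id&\psi\end{smallmatrix}\right)$
and
$\left(\begin{smallmatrix}\phi&\id&\id\\ \id&\psi&\psi'\end{smallmatrix}\right)$
has one trivial factor in each case, and reads
\[
x(\phi\cdot\phi',\psi)=\sX{\phi}{\phi'}{\id}{\psi}\then(\phi q\cdot x(\phi',\psi)),
\qquad
x(\phi,\psi\cdot\psi')=\sX{\phi}{\id}{\psi}{\psi'}\then(x(\phi,\psi)\cdot p'\psi').
\]
By (SE) and (NW) with $\theta=\id$, the two interchangers shown are
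$x(\phi,\psi)\cdot\phi'q'$ and $p\psi\cdot x(\phi,\psi')$. This is (G3). The
last assertion is read off from \eqref{quintets}.
\end{proof}

\section{Folding}\label{folding}

\subsection{Connections}

\begin{definition}
A plain intercategory has \emph{connections} if its horizontal category is
identified, by a functor fixing the objects, with a subcategory $\bH$ of its
vertical category, and each $f$ in $\bH$ comes with cells
\[
\vcenter{\xymatrix@=26pt{
\cdot\ar@{=}[r]\ar@{=}[d]\ar@{}[dr]|{\textstyle\eta_f}&\cdot\ar[d]^f\\
\cdot\ar[r]_f&\cdot}}
\qquad\qquad
\vcenter{\xymatrix@=26pt{
\cdot\ar[r]^f\ar[d]_f\ar@{}[dr]|{\textstyle\eps_f}&\cdot\ar@{=}[d]\\
\cdot\ar@{=}[r]&\cdot}}
\]
such that

\smallskip
\noindent (C1) $\eta_f|\eps_f=\Id_f$ and $\eta_f/\eps_f=\id_f$;

\noindent (C2) $\eta_1=\eps_1=\iota$, \
$\eta_{fg}=(\eta_f/\Id_f)|(\id_f/\eta_g)$, \
$\eps_{fg}=(\eps_f|\Id_g)/(\id_g|\eps_g)$;

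\noindent (C3) $\sX{*}{\id}{\Id}{\eta}=1$ and $\sX{\eps}{\Id}{\id}{*}=1$.
\smallskip

\noindent It is \emph{isotropic} if, in addition, $\bH$ is the whole vertical
category.
\end{definition}

The isotropic case is the notion of \cite{GP17}, with the bijection
$f\mapsto f_*$ suppressed; (C1)--(C3) are called companionship, functoriality and
whiskering there. By (C3), each of the two arrays in (C2) can be composed in
either order, so
\begin{equation}\label{transport}
\eta_{fg}=\eta_f|(\id_f/\eta_g),\qquad \eps_{fg}=(\eps_f/\id_g)|\eps_g .
\end{equation}

The intercategory $\sQ(\cA,\bH)$ has connections, with $\eta_f$ and $\eps_f$
both given by the identity $2$-cell of $f$. Indeed (C1) and (C2) then equate
identity $2$-cells with the same boundary, and (C3) follows from
Proposition~\ref{Q}.

For the rest of this section, $\sB$ is a plain intercategory with connections
which satisfies the Gray condition, and $\alpha,\beta,\gamma,\delta$ have the
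boundaries shown in \eqref{array}.

\subsection{Cutting cells and interchangers}

\begin{lemma}\label{cut}
For a cell or cube $\alpha$ of $\sB(f,u,v,g)$,
\begin{equation}\label{cuts}
\alpha=(\eta_f/\alpha)|(\eps_f/\id_v)=(\id_u/\eta_g)|(\alpha/\eps_g).
\end{equation}
The functors $\eta_f/-$ and $-/\eps_g$ are isomorphisms from $\sB(f,u,v,g)$ to
$\sB(1,u,fv,g)$ and $\sB(f,ug,v,1)$, with inverses $-|(\eps_f/\id_v)$ and
$(\id_u/\eta_g)|-$ respectively.
\end{lemma}

\begin{proof}
By (C1),
$\alpha=(\eta_f|\eps_f)/(\alpha|\id_v)=(\id_u|\alpha)/(\eta_g|\eps_g)$.
The $\id$'s are neutral, so we may interchange, which gives \eqref{cuts}. As
$\iota=\id_1$ is neutral, the composites in the other order are
\begin{align*}
(\iota|\eta_f)/\bigl(\phi|(\eps_f/\id_v)\bigr)&=\phi|(\eta_f/\eps_f/\id_v)=\phi,\\
\bigl((\id_u/\eta_g)|\phi\bigr)/(\eps_g|\iota)&=(\id_u/\eta_g/\eps_g)|\phi=\phi.
\qedhere
\end{align*}
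\end{proof}

The key step is that interchangers can be cut in the same way.

\begin{lemma}\label{corner}
For every array \eqref{array},
\[
\X{\alpha}{\beta}{\gamma}{\delta}
=(\id_u/\eta_g/\gamma)\Big|\X{\alpha/\eps_g}{\beta}{\id_{v'}}{\delta}
=\X{\alpha}{\id_v}{\gamma}{\eta_{g'}/\delta}\Big|(\beta/\eps_{g'}/\id_{w'}).
\]
Consequently every $\eta$ is NW-neutral and every $\eps$ is SE-neutral.
\end{lemma}

\begin{proof}
Write $\alpha=\id_u|\alpha$ and, by \eqref{cuts},
$\gamma=(\eta_g/\gamma)|(\eps_g/\id_{v'})$. Then
\[
\X{\alpha}{\beta}{\gamma}{\delta}
\overset{\text{(NW)}}{=}
(\id_u/\eta_g/\gamma)\Big|\X{\alpha}{\beta}{\eps_g/\id_{v'}}{\delta}
\overset{\text{(S)}}{=}
(\id_u/\eta_g/\gamma)\Big|\X{\alpha/\eps_g}{\beta}{\id_{v'}}{\delta}.
\]
The row that slides is $(\eps_g,\Id_{g'})$. Its interchanger with the row
$(\alpha,\beta)$ above is trivial by the Gray condition, and that with the row
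$(\id_{v'},\delta)$ below is trivial by (C3).

Symmetrically, write $\delta=\delta|\id_{w'}$ and
$\beta=(\id_v/\eta_{g'})|(\beta/\eps_{g'})$. Then
\[
\X{\alpha}{\beta}{\gamma}{\delta}
\overset{\text{(SE)}}{=}
\X{\alpha}{\id_v/\eta_{g'}}{\gamma}{\delta}\Big|(\beta/\eps_{g'}/\id_{w'})
\overset{\text{(S)}}{=}
\X{\alpha}{\id_v}{\gamma}{\eta_{g'}/\delta}\Big|(\beta/\eps_{g'}/\id_{w'}),
\]
where the row $(\Id_g,\eta_{g'})$ slides by (C3) above and the Gray condition
below.

If $\alpha=\eta_g$ then $\alpha/\eps_g=\id_g$, so the first formula gives
$\chi=1$. If $\delta=\eps_{g'}$ then $\eta_{g'}/\delta=\id_{g'}$, so the second
does.
\end{proof}

\subsection{The folding isomorphism}

The \emph{folding} of a cell or cube $\alpha$ of $\sB(f,u,v,g)$ is
\[
\Phi\alpha=\eta_f/\alpha/\eps_g .
\]
It lies in $\sB(1,ug,fv,1)$, which is the category of cells and cubes of
$\sQ(\cV\sB,\bH)$ with boundary $(f,u,v,g)$. On objects and arrows, let $\Phi$
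be the identity.

\begin{proposition}\label{fold}
$\Phi:\sB\to\sQ(\cV\sB,\bH)$ is an isomorphism which strictly preserves units,
connections, composites and interchangers.
\end{proposition}

\begin{proof}
By Lemma~\ref{cut}, $\Phi$ is an isomorphism of categories for each boundary. It
preserves units and connections, since $\Phi\,\id_u=\id_u$ and
$\Phi\,\Id_f=\Phi\eta_f=\Phi\eps_f=\eta_f/\eps_f=\id_f$. It remains to obtain
the three formulas \eqref{quintets}. The first two computations apply to cells
and cubes alike.

\smallskip
\noindent\emph{Vertical composites.} Cut $\gamma/\eps_h$ by the first equation
of \eqref{cuts}, and interchange using $\id_u$:
\[
\Phi(\alpha/\gamma)
=\bigl(\id_u|(\eta_f/\alpha)\bigr)\big/\bigl(\Phi\gamma\,|(\eps_g/\id_{v'})\bigr)
=(\id_u/\Phi\gamma)|(\Phi\alpha/\id_{v'})
=u(\Phi\gamma)\cdot(\Phi\alpha)v'.
\]

\noindent\emph{Horizontal composites.} Expand $\eta_{ff'}$ and $\eps_{gg'}$ by
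\eqref{transport}. The resulting three rows have $\eta_f$ in the NW corner and
$\eps_{g'}$ in the SE corner, so by Lemma~\ref{corner} we may interchange twice:
\[
\Phi(\alpha|\beta)
=(\eta_f/\alpha/\eps_g/\id_{g'})\,|\,(\id_f/\eta_{f'}/\beta/\eps_{g'})
=(\Phi\alpha)g'\cdot f(\Phi\beta).
\]

\noindent\emph{Interchangers.} Expand $\eta_{ff'}$ and $\eps_{hh'}$ by
\eqref{transport}, and absorb these two rows into $\chi$ by (NW) with
$\theta=\eta_f$ and (SE) with $\theta=\eps_{h'}$. Then apply the two formulas of
Lemma~\ref{corner} in turn:
\begin{align*}
\Phi\,\X{\alpha}{\beta}{\gamma}{\delta}
&=\X{\eta_f/\alpha}{\id_f/\eta_{f'}/\beta}{\gamma/\eps_h/\id_{h'}}{\delta/\eps_{h'}}\\
&=(\id_u/\Phi\gamma/\id_{h'})\,\Big|\,\X{\Phi\alpha}{\id}{\id}{\Phi\delta}
\,\Big|\,(\id_f/\Phi\beta/\id_{w'})\\
&=u(\Phi\gamma)h'\cdot x(\Phi\alpha,\Phi\delta)\cdot f(\Phi\beta)w'.\qedhere
\end{align*}
\end{proof}

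\section{Gray categories as intercategories}\label{main}

\subsection{The quarter turn}

The \emph{lax} representation $\sA_l$ of \cite{GP17} has the $1$-cells of $\cA$
as horizontal arrows, and only identities as vertical arrows. A cell with top $f$
and bottom $g$ is a $2$-cell $f\Rightarrow g$, the cubes are the $3$-cells, and,
with boundaries as in \eqref{array},
\begin{equation}\label{lax}
\alpha|\beta=\alpha f'\cdot g\beta,\qquad
\alpha/\gamma=\alpha\cdot\gamma,\qquad
\X{\alpha}{\beta}{\gamma}{\delta}=\alpha f'\cdot x(\gamma,\beta)\cdot h\delta .
\end{equation}
Two dualities reduce it to the colax one.

Given a plain intercategory $\sB$, let $R\sB$ be obtained by turning every cell
clockwise through a right angle and reversing the cubes. Its vertical arrows are
the horizontal arrows of $\sB$, its horizontal arrows are the vertical arrows of
$\sB$ reversed, and
\[
\alpha\,|^R\,\beta=\beta/\alpha,\qquad \alpha\,/^R\,\gamma=\alpha|\gamma,\qquad
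\chi^R\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\X{\beta}{\delta}{\alpha}{\gamma}.
\]
This exchanges $\id$ with $\Id$ and (A1) with (A2), and preserves (U). So $R\sB$
is a plain intercategory, and $R$ is invertible since $R^4$ is the identity.

Given a true Gray category $\cA$, let $\cA^\dagger$ be obtained by reversing
both the $2$-cells and the $3$-cells. Each reversal changes the orientation of
$x$, so the same $3$-cells $x(\phi,\psi)$ serve for $\cA^\dagger$, and each of
(G1)--(G4) turns into itself. Thus $\dagger$ is an involution on true Gray
categories.

Turning the formulas \eqref{lax} gives, for an array \eqref{array} in $R\sA_l$,
\[
\alpha\,|^R\,\beta=\beta\cdot\alpha,\qquad
\alpha\,/^R\,\gamma=\alpha v'\cdot u\gamma,\qquad
\chi^R\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\beta w'\cdot x(\alpha,\delta)\cdot u\gamma .
\]
These are the formulas \eqref{quintets} for identity horizontal arrows, with the
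dot read backwards. Hence $\sA_l$ is a plain intercategory and
\begin{equation}\label{turn}
R\sA_l=(\cA^\dagger)_c ,
\end{equation}
the colax representation of $\cA^\dagger$.

\subsection{The three representations}

As morphisms of true Gray categories we take the enriched functors. As morphisms
of intercategories we take the maps preserving all the structure strictly,
including the connections in the isotropic case.

\begin{theorem}[Grandis and Par\'e]\label{theorem}
The constructions $\cA\mapsto\sA_l$, $\cA\mapsto\sA_c$ and $\cA\mapsto\sA_s$ are
equivalences from the category of true Gray categories to the categories of
intercategories which satisfy {\rm(a)}, {\rm(b)}, {\rm(c)} and, respectively,
the following conditions.

\smallskip
\noindent{\rm(1)} Lax case: every vertical arrow is an identity, and
$\sX{*}{\Id}{*}{*}=1$, $\sX{*}{*}{\Id}{*}=1$.

\smallskip
\noindent{\rm(2)} Colax case: every horizontal arrow is an identity, and
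$\sX{\id}{*}{*}{*}=1$, $\sX{*}{*}{*}{\id}=1$.

\smallskip
\noindent{\rm(3)} Symmetric case: the intercategory is isotropic and satisfies
the Gray condition.
\end{theorem}

\begin{proof}
By Proposition~\ref{Q} and the connections on quintets given after
\eqref{transport}, $\sA_c$ satisfies (2) and $\sA_s$ satisfies (3). By
Proposition~\ref{V}, $\cV$ recovers $\cA$ from either.

Conversely, if $\sB$ satisfies (3), Proposition~\ref{fold} gives
$\sB\cong(\cV\sB)_s$. If $\sB$ satisfies (2), every $\Id_f$ is of the form
$\iota=\id_1$. So the Gray condition holds, $\eta=\eps=\iota$ are connections,
and the same proposition gives $\sB\cong(\cV\sB)_c$. The constructions $\sQ$ and
$\cV$ are functorial and $\Phi$ is natural, because they are defined by
operations which morphisms preserve. This proves cases (2) and (3).

The quarter turn moves the lower left and upper right corners of an array to the
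upper left and lower right, and changes $\Id$ into $\id$. So $\sB$ satisfies (1)
if and only if $R\sB$ satisfies (2). By \eqref{turn}, $\cA\mapsto\sA_l$ is the
composite of $\dagger$, the equivalence of case (2), and $R^{-1}$. This proves
case (1).
\end{proof}

In \cite{GP17} it is observed, by inspection of the proof, that half of the Gray
condition suffices in case (3). Since Lemma~\ref{corner} uses both halves, we
close with a direct argument for this complement.

\begin{corollary}
An isotropic plain intercategory satisfies the Gray condition as soon as all the
$\id_u$ are neutral, or all the $\Id_f$ are.
\end{corollary}

\begin{proof}
Suppose the $\id$'s are neutral, which is all of the Gray condition that
Lemma~\ref{cut} uses. Take $\alpha=\Id_g$ in \eqref{array} and put
$c=\sX{\Id_g}{\eta_{g'}}{\gamma}{\delta}$. By \eqref{cuts} and (SE),
\[
\sX{\Id_g}{\beta}{\gamma}{\delta}=c\,|\,(\beta/\eps_{g'}/\id_{w'})
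\]
for every $\beta$. For $\beta=\Id_{g'}$ the left side is an identity by (U).
Applying \eqref{cuts} to $c$, and then \eqref{transport}, we get
\[
1=(\eta_g/c)\,|\,(\eps_g/\id_{g'}/\id_{w'})\,|\,(\eps_{g'}/\id_{w'})
=(\eta_g/c)\,|\,(\eps_{gg'}/\id_{w'}).
\]
The right side is the image of $c$ under two of the isomorphisms of
Lemma~\ref{cut}. Hence $c=1$, and $\Id_g$ is NW-neutral.

As the arrays in (C2) can be composed in either order, isotropy is preserved by
the half turn $R^2$, which exchanges $\eta$ with $\eps$. It is also preserved by
transposing the cells and reversing the cubes. The first symmetry shows that
$\Id_g$ is SE-neutral, and the second exchanges the two hypotheses.
\end{proof}

\end{document}
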